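\documentclass[12pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\title{The Exact Probability of Mutual Left Coprimeness for Polynomial Matrices over Finite Fields with Uniform Estimates and Applications to Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the exact probability that $N$ polynomial $m\times m$-matrices with prescribed determinantal degrees over a field with $q$ elements are mutually left coprime. We prove that it tends to the natural density as the degrees grow, which answers a question of Lieb, and we find the precise rate of convergence. Moreover, we extend Lieb's asymptotic formula, in logarithmic form, from fixed parameters to the optimal range $N=o(q)$, and we prove a Poisson approximation for large fields with no restriction on $m$, $N$ or the degrees. The results carry over to the reachability of parallel connections.
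\end{abstract}

\section{Introduction}

Coprimeness of polynomial matrices governs the behaviour of interconnected linear systems. In particular, reachable systems stay reachable under parallel connection precisely when the denominators of their transfer functions are mutually left coprime \cite{fuhr}, \cite{FH}. Over a field with $q=1/t$ elements, this raises the question of how likely mutual left coprimeness is.

Two monic scalar polynomials of given positive degrees are coprime with probability $1-t$, see \cite{gar}. For $N$ scalar polynomials, Helmke, Jordan and Lieb \cite[Theorem 5]{HJL} found an exact sieve formula. The matrix case was treated by Lieb \cite[Theorem 4.8]{L1}. She showed that $N$ matrices of size $m\times m$ in Hermite form, with determinants of degrees $n_1,\dots,n_N$, are mutually left coprime with probability
\begin{equation}\label{lieb}
P=1-Ct^m+O(t^{m+1}),\qquad C:=\sum_{y=2}^{m+1}\binom Ny,
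\end{equation}
where $t\to0$ and all other parameters are fixed. In \cite{L2}, she computed the next coefficient in the scalar case, expressed the natural density $\delta$ of mutually left coprime matrices as an infinite product, and showed that $\delta$ satisfies \eqref{lieb} too. Whether $P$ tends to $\delta$ for $n_1,\dots,n_N\to\infty$ is left open there.

In this article, we replace \eqref{lieb} by an exact formula, valid for every finite field and all parameters (Theorem \ref{exact}). It shows that $P$ does tend to $\delta$, and that the difference has the exact order $t^{\min n_i}$ over every fixed field (Theorem \ref{rate}). For $N=2$, the formula is a sum of at most $m+1$ terms, whereas for $N\geq3$ the limit $\delta$ is a transcendental function of $t$. We then let all parameters vary with the field. For $N\leq q/16$, we prove
$$\log P=-Ct^m\,(1+O(Nt))$$
with an absolute implied constant (Theorem \ref{uniform}). This contains \eqref{lieb} and remains valid when $P$ is exponentially small. The order of the error term is best possible, and so is the resulting range $N=o(q)$ for $\log P\sim-Ct^m$. Finally, Theorem \ref{poisson} gives the asymptotics of $1-P$ for $q\to\infty$ without any condition on the other parameters.

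The exact formula extends the sieve of \cite{HJL} from divisors to subspaces. Counting submodules prime by prime is classical \cite{sol}, and a limiting agreement between one random sublattice of $\mathbb Z^m$ and one random integer matrix appears in \cite{ckk}. The probabilistic tools are credited where they are used.

Section 2 collects a local criterion and the basic counts. The exact formula is proved in Section 3 and compared with the natural density in Section 4. Section 5 contains the uniform estimates, and Section 6 applies the results to parallel connections.

\section{Preliminaries}

Throughout, $\F$ is a field with $q=1/t$ elements, $m,N\geq2$, and $n_1,\dots,n_N$ are positive integers. Besides $C$, we use
$$C':=\sum_{y=1}^m\binom{N-1}{y}.$$
Thus $C$ counts the sets $I\subset\{1,\dots,N\}$ with $2\leq|I|\leq m+1$, and $C'$ counts those which contain a given index. One has $C'\leq N^m$ and $NC'\leq(m+1)C$. We also write
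$$(s)_k:=\prod_{j=1}^k(1-s^j),\quad \binom mk_{\!s}:=\frac{(s)_m}{(s)_k(s)_{m-k}},\quad \psi_s(k):=\prod_{j=0}^{k-1}(1-s^{m-j}).$$
In an $m$-dimensional space over a field with $1/s$ elements, $k$ random vectors are linearly independent with probability $\psi_s(k)$. The number of $k$-dimensional subspaces is $s^{-k(m-k)}\binom mk_s$, where $1\leq\binom mk_s\leq4$.

\subsection{Polynomial Matrices and Their Local Kernels}

Nonsingular matrices $D_1,\dots,D_N\in\F[z]^{m\times m}$ are \textbf{mutually left coprime} if each of them is left coprime with the least common right multiple of the others. By \cite[Theorem 2.27, Proposition 10.3]{FH}, this holds if and only if
$$\mathcal D_N:=\begin{bmatrix}D_1&D_2&&0\\&\ddots&\ddots&\\0&&D_{N-1}&D_N\end{bmatrix}$$
has full row rank at every point of $\overline\F$.

\begin{definition}\ \\
A \textbf{prime} is a monic irreducible $f\in\F[z]$. The number of primes of degree $d$ is $\varphi_d=\frac1d\sum_{e\mid d}\mu(d/e)t^{-e}\leq q^d$. We set $\F_f:=\F[z]/(f)$ and
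$$K_f(D):=\{\xi\in\F_f^{1\times m}\ |\ \xi D=0\ \text{over}\ \F_f\}.$$
We call $D_1,\dots,D_N$ \textbf{coprime at} $f$ if the sum of the spaces $K_f(D_i)$ is direct.
\end{definition}

\begin{lemma}\label{local}\ \\
$\mathcal D_N$ has full row rank modulo $f$ if and only if $D_1,\dots,D_N$ are coprime at $f$. Hence, mutual left coprimeness means coprimeness at every prime.
\end{lemma}

\begin{proof}
A row $(\eta_1,\dots,\eta_{N-1})$ annihilates $\mathcal D_N$ modulo $f$ if and only if $\xi_i:=(-1)^i(\eta_{i-1}+\eta_i)\in K_f(D_i)$ for all $i$, where $\eta_0=\eta_N=0$. The map $\eta\mapsto\xi$ is an isomorphism onto the space of $N$-tuples with sum zero.
\end{proof}

\subsection{Basic Counting Formulas}

The map $D\mapsto D\,\F[z]^m$ identifies the Hermite forms with $\deg\det D=\nu$ with the submodules of $\F[z]^m$ of codimension $\nu$ over $\F$. By \cite[Corollary 3.3]{L1}, their number is
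\begin{equation}\label{count}
q^{m\nu}\prod_{j=1}^{m-1}\frac{1-t^{\nu+j}}{1-t^j}.
\end{equation}
From now on, as in \cite{L1}, the matrices $D_i$ are independent, $D_i$ is uniformly distributed on the Hermite forms with $\deg\det D_i=n_i$, and $P$ is the probability that they are mutually left coprime. For $\nu\geq1$, put
$$\rho(\nu,k):=\prod_{j=1}^{m-1}\frac{1-t^{\nu-k+j}}{1-t^{\nu+j}}\quad(0\leq k\leq\nu),\qquad\rho(\nu,k):=0\quad(k>\nu).$$
Then $0\leq\rho(\nu,k)\leq1$ and
\begin{equation}\label{rho}
1-\rho(\nu,k)\leq2t^{\nu-k+1},\qquad\rho(\nu,1)=\frac{1-t^\nu}{1-t^{\nu+m-1}}\geq1-t.
\end{equation}

\begin{lemma}\label{key}\ \\
Let subspaces $V_f\subset\F_f^{1\times m}$ be given for finitely many primes $f$, and let $k=\sum_f\deg f\cdot\dim V_f$. Then
$$\Pr(V_f\subset K_f(D_i)\ \text{for all these}\ f)=t^{mk}\rho(n_i,k).$$
\end{lemma}

\begin{proof}
Let $M$ consist of the $v\in\F[z]^m$ with $\xi v=0$ in $\F_f$ for all $f$ and all $\xi\in V_f$. By the Chinese remainder theorem, $M$ has codimension $k$. The event says that $D_i\F[z]^m$ is a submodule of $M$, necessarily of codimension $n_i-k$. Since $M\cong\F[z]^m$, these submodules are counted by \eqref{count}.
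\end{proof}

\begin{definition}\ \\
A \textbf{circuit} at $f$ with \textbf{support} $I\subset\{1,\dots,N\}$ is a family $\gamma=(\ell_i)_{i\in I}$ of one-dimensional subspaces (lines) of $\F_f^{1\times m}$ which is linearly dependent, while every proper subfamily is independent. It \textbf{occurs} if $\ell_i\subset K_f(D_i)$ for all $i\in I$. Its \textbf{weight} is $w(\gamma):=t^{m|I|\deg f}$.
\end{definition}

Supports satisfy $2\leq|I|\leq m+1$, and coprimeness at $f$ fails exactly when a circuit at $f$ occurs. By Lemma \ref{key} and \eqref{rho}, $\gamma$ occurs with probability at most $w(\gamma)$, and with probability at least $(1-t)^Nw(\gamma)$ if $\deg f=1$.

\begin{lemma}\label{circ}\ \\
Let $2\leq|I|\leq m+1$ and $s=t^{\deg f}$. The total weight of the circuits at $f$ with support $I$ lies between $(1-s)s^{m+1}$ and $(1+2s)s^{m+1}$. Its sum over all primes is at most $4t^m$, and its sum over the primes of degree at least $2$ is at most $4t^{2m}$.
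\end{lemma}

\begin{proof}
Let $y=|I|$. The lines of a circuit have generators with sum zero, unique up to a common scalar. The first $y-1$ generators are arbitrary independent vectors. So the total weight is
$$s^{my}\cdot\frac{s^{-m(y-1)}\psi_s(y-1)}{s^{-1}-1}=s^{m+1}\frac{\psi_s(y-1)}{1-s}.$$
The last fraction lies between $1-\sum_{j\geq2}s^j\geq1-s$ and $1+2s$. Now sum, using $\varphi_d\leq q^d$.
\end{proof}

\section{Exact Probability of Mutual Left Coprimeness}

Every prime will contribute a value of one and the same polynomial.

\begin{definition}\ \\
For $v=(v_1,\dots,v_N)$, define $W\in\mathbb Z[v,s]$ by
\begin{equation}\label{W}
W(v;s):=\sum_{\substack{r_0,\dots,r_N\geq0\\r_0+\dots+r_N=m}}\frac{(s)_m}{(s)_{r_0}\cdots(s)_{r_N}}\prod_{i=1}^N\Big(s^{r_i^2}v_i^{r_i}\prod_{j=r_i+1}^m(1-s^jv_i)\Big).
\end{equation}
With $u^d:=(u_1^d,\dots,u_N^d)$, define the formal power series
$$G(u):=\prod_{d\geq1}W(u^d;t^d)^{\varphi_d}=\sum_kg_k\,u_1^{k_1}\cdots u_N^{k_N}.$$
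For any power series $H(u)$, let $\langle H\rangle$ be the finite sum obtained on replacing each monomial $u_1^{k_1}\cdots u_N^{k_N}$ by $\prod_i\rho(n_i,k_i)$.
\end{definition}

Note that $W(0;s)=1$, so that $G$ is well defined. Regrouping \eqref{W} gives
\begin{equation}\label{W2}
W(v;s)=\sum_{r\in\{0,\dots,m\}^N}(1-\chi_s(r))\prod_{i=1}^Nb_{r_i}(v_i),
\end{equation}
where
$$\chi_s(r):=1-\frac{\psi_s(r_1+\dots+r_N)}{\psi_s(r_1)\cdots\psi_s(r_N)},\qquad b_k(v):=\binom mk_{\!s}s^{k^2}v^k\prod_{j=k+1}^m(1-s^jv).$$
Over a field with $1/s$ elements, $\chi_s(r)$ is the probability that the sum of independent uniform subspaces of dimensions $r_1,\dots,r_N$ of an $m$-dimensional space is not direct. In particular, it is nondecreasing in each $r_i$.

\begin{lemma}\label{rect}\ \\
Let $e_i\geq-1$ be integers and let $M_i$ be independent uniform $m\times(m+e_i)$-matrices over a field with $1/s$ elements. Their left kernels have a direct sum with probability $W(s^{e_1},\dots,s^{e_N};s)$.
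\end{lemma}

\begin{proof}
The left kernel of $M_i$ is a given $k$-dimensional subspace exactly when the columns span its annihilator. This has probability $s^{(m+e_i)k}\prod_{j=k+1}^m(1-s^{j+e_i})$. So the kernel has dimension $k$ with probability $b_k(s^{e_i})$ and is uniform given its dimension. Apply \eqref{W2}.
\end{proof}

Since $s$ and $e_i$ take infinitely many values, the proof also yields the polynomial identity $\sum_{k=0}^mb_k(v)=1$.

\begin{theorem}\label{exact}\ \\
Over every finite field, the probability of mutual left coprimeness is
$$P=\langle G\rangle=\Big\langle\prod_{d=1}^{\max n_i}W(u^d;t^d)^{\varphi_d}\Big\rangle.$$
More generally, the probability of coprimeness at all primes of a finite set $\mathcal S$ is $\langle\prod_{f\in\mathcal S}W(u^{\deg f};t^{\deg f})\rangle$.
\end{theorem}

\begin{proof}
Fix a prime $f$ and let $s=t^{\deg f}$. M\"obius inversion on the poset of $N$-tuples $V=(V_1,\dots,V_N)$ of subspaces of $\F_f^{1\times m}$ provides integers $c_f(V)$ such that, for all subspaces $K_1,\dots,K_N$,
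\begin{equation}\label{mob}
\mathbf 1[K_1+\dots+K_N\ \text{is direct}]=\sum_Vc_f(V)\prod_{i=1}^N\mathbf 1[V_i\subset K_i].
\end{equation}
Insert the kernels from Lemma \ref{rect} and take expectations. Since $V_i$ annihilates $M_i$ with probability $s^{(m+e_i)\dim V_i}$, this gives
\begin{equation}\label{ident}
W(v;s)=\sum_Vc_f(V)\prod_{i=1}^N(s^mv_i)^{\dim V_i}
\end{equation}
for all $v\in\{1,s,s^2,\dots\}^N$, and hence identically in $v$.

Now insert $K_i=K_f(D_i)$ into \eqref{mob}, multiply over $f\in\mathcal S$ and take expectations. By Lemma \ref{key}, the result is
$$\sum_{(V^f)_{f\in\mathcal S}}\ \prod_fc_f(V^f)\prod_{i=1}^Nt^{mk_i}\rho(n_i,k_i),\qquad k_i=\sum_f\deg f\cdot\dim V_i^f.$$
By \eqref{ident}, this is the second assertion. A prime of degree greater than $\max n_i$ divides no $\det D_i$, so it imposes no condition. Its factor in $G$ only affects monomials which $\langle\cdot\rangle$ sends to zero. This proves the first assertion.
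\end{proof}

Expanding the powers by the binomial series shows that $P$ is a rational function of $t$ for fixed $m,n_1,\dots,n_N$. For two matrices, the product can be evaluated.

\begin{corollary}\label{two}\ \\
For $N=2$, one has
$$P=\sum_{k=0}^{m}(-1)^kt^{mk+\binom k2}\binom mk_{\!t}\,\rho(n_1,k)\rho(n_2,k).$$
\end{corollary}

\begin{proof}
Two left kernels have a direct sum exactly when $[M_1\ M_2]$ has rank $m$. Hence, Lemma \ref{rect} gives $W(v;s)=\prod_{j=m+1}^{2m}(1-s^jv_1v_2)$. The identity $\prod_d(1-X^d)^{\varphi_d}=1-qX$ yields $G=\prod_{j=m}^{2m-1}(1-t^ju_1u_2)$. Expand this by the Gaussian binomial theorem.
\end{proof}

For $m=2$ and $n_1=n_2=1$, this is $1-t^2/(1+t)$, the value found in \cite{L2}.

\section{Comparison with the Natural Density}

In this section, implied constants depend only on $m$ and $N$. Put $\omega(s):=W(1,\dots,1;s)$. By Lemmas \ref{local} and \ref{rect}, $\omega(t^d)$ is the probability that $\mathcal D_N$ has full row rank when its blocks are uniform matrices over the field with $q^d$ elements. According to \cite[Section 4]{L2}, the natural density of mutually left coprime tuples is therefore
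$$\delta:=\prod_{d\geq1}\omega(t^d)^{\varphi_d}.$$
Our proofs use only this product.

\begin{lemma}\label{order}\ \\
Let $e(v):=\sum_{2\leq|I|\leq m+1}\prod_{i\in I}v_i$. Every monomial $s^av_1^{k_1}\cdots v_N^{k_N}$ of the polynomial $W(v;s)-1+s^{m+1}e(v)$ satisfies $a\geq m+1+\max(1,k_1,\dots,k_N)$.
\end{lemma}

\begin{proof}
By \eqref{W2} and $\sum_kb_k=1$,
\begin{equation}\label{fail}
1-W(v;s)=\sum_r\chi_s(r)\prod_ib_{r_i}(v_i).
\end{equation}
As a power series in $s$, $\chi_s(r)$ has order at least $m+1-\sum r_i$. The coefficient of $v_i^{k_i}$ in $b_{r_i}(v_i)$ vanishes for $k_i<r_i$. Otherwise, it has order at least $r_i^2+\sum_{j=r_i+1}^{k_i}j$. So the monomials in the summand for $r$ satisfy
$$a\geq m+1+\sum_i\Big(\binom{k_i+1}2+\binom{r_i}2-r_i\Big).$$
The $i$-th term is $0$ if $k_i=r_i\leq1$, is $1$ if $(k_i,r_i)=(1,0)$, and is at least $\binom{k_i+1}2-1\geq k_i$ if $k_i\geq2$. Hence, the asserted inequality can fail only for $a=m+1$ and $k=r\in\{0,1\}^N$. If $r$ has $y$ ones, then $\chi_s(r)$ is $0$ for $y\leq1$, begins with $s^{m+1-y}$ for $2\leq y\leq m+1$, and is $1$ for larger $y$. The exceptional terms of \eqref{fail} thus add up to $s^{m+1}e(v)$.
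\end{proof}

For a power series $H$ with coefficients $h_k$, put $\|H\|:=\sum_k|h_k|q^{\max_ik_i}$. This norm is submultiplicative.

\begin{lemma}\label{norm}\ \\
The product defining $G$ converges absolutely in this norm, and
$$\|G-1+t^me(u)\|=O(t^m).$$
\end{lemma}

\begin{proof}
By Lemma \ref{order}, $\|W(u^d;t^d)-1\|=O(t^{dm})$. The sum of these norms over all primes is $A=O(t^{m-1})$, and the primes of degree at least $2$ contribute $O(t^{2m-2})$. In the expanded product, the terms involving at least two primes have total norm at most $\exp(A)-1-A$. Hence,
$$\|G-1-q(W(u;t)-1)\|=O(t^{2m-2})=O(t^m).$$
Finally, $\|q(W(u;t)-1)+t^me(u)\|=O(t^m)$ by Lemma \ref{order}.
\end{proof}

In particular, $\delta=G(1,\dots,1)>0$, and $\delta':=G(q,1,\dots,1)$ is well defined.

\begin{theorem}\label{rate}\ \\
Let $\sigma:=t^{n_1}+\dots+t^{n_N}$.
\begin{itemize}
\item[(a)] Uniformly in the field and the degrees, $P-\delta=(C'+O(t))\,t^m\sigma$.
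\item[(b)] Over every fixed field,
$$\lim_{\min n_i\to\infty}\frac{P-\delta}{\sigma}=(t+\dots+t^{m-1})(\delta-\delta')>0.$$
\end{itemize}
Thus $P$ tends to $\delta$ as $\min n_i\to\infty$. For fixed degrees, the expansions of $P$ and $\delta$ in powers of $t$ first differ at the exponent $m+\min n_i$.
\end{theorem}

\begin{proof}
Put $\Delta_k:=1-\prod_i\rho(n_i,k_i)$. Theorem \ref{exact} and \eqref{rho} give
\begin{equation}\label{diff}
P-\delta=-\sum_kg_k\Delta_k,\qquad0\leq\Delta_k\leq2t\sigma q^{\max k_i}.
\end{equation}

(a) We have $\Delta_0=0$. If $k$ is the indicator vector of $I$, then \eqref{rho} gives $\Delta_k=\sum_{i\in I}t^{n_i}+O(t\sigma)$. So the part $1-t^me(u)$ of $G$ contributes $C't^m\sigma+O(t^{m+1}\sigma)$ to \eqref{diff}. By Lemma \ref{norm}, the rest contributes $O(t^{m+1}\sigma)$.

(b) For fixed $k$ and $\min n_i\to\infty$, the definition of $\rho$ gives
$$\Delta_k=(t+\dots+t^{m-1})\sum_it^{n_i}(q^{k_i}-1)+o(\sigma).$$
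Since $\|G\|<\infty$, dominated convergence applies to \eqref{diff} divided by $\sigma$. As $G$ is symmetric, this yields the stated limit.

It remains to show $\delta'<\delta$, for which $0\leq W(s^{-1},1,\dots,1;s)<\omega(s)$ for all $s=t^d$ suffices. By Lemma \ref{rect}, the middle term arises from $\omega(s)$ by deleting a column of $M_1$. This can only enlarge its kernel. The deletion destroys directness when $M_2=0$ and all other $M_i$ are invertible, so the inequality is strict.
\end{proof}

As an illustration, we compute the coefficient following those in \eqref{lieb}.

\begin{corollary}\ \\
If exactly $N_1$ of the degrees $n_i$ are equal to $1$, then
$$P=1-Ct^m+\Big((m+1)\binom N{m+2}-\sum_{y=2}^m\binom Ny+N_1C'\Big)t^{m+1}+O(t^{m+2}).$$
\end{corollary}

\begin{proof}
Put $v=(1,\dots,1)$ in \eqref{fail}. By the proof of Lemma \ref{order}, only $r\in\{0,1\}^N$ with $y$ ones, $2\leq y\leq m+2$, matter modulo $s^{m+3}$. For these, $\prod_ib_{r_i}(1)=s^y(1+(2y-N)s+O(s^2))$. For $y\leq m+1$, one has $\chi_s(r)=s^{m+1-y}(1+\epsilon_ys+O(s^2))$, where $\epsilon_2=-1$, $\epsilon_{m+1}=0$ and $\epsilon_y=1$ otherwise. The sum $\sum_{y=2}^{m+1}(2y-N)\binom Ny$ telescopes to $2\binom N2-(m+2)\binom N{m+2}$. Therefore,
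$$1-\omega(s)=Cs^{m+1}+\Big(\sum_{y=2}^m\binom Ny-(m+1)\binom N{m+2}\Big)s^{m+2}+O(s^{m+3}).$$
Combine $\delta=1-q(1-\omega(t))+O(t^{2m})$ with Theorem \ref{rate} (a).
\end{proof}

For $N=2$, one recovers the known density $\delta=\prod_{j=m}^{2m-1}(1-t^j)$, see \cite{guo} and the discussion in \cite{L2}. No formula of this kind exists for more matrices.

\begin{theorem}\ \\
Fix $m\geq2$ and $N\geq3$. No nonzero $\Psi\in\mathbb C[X,Y]$ satisfies $\Psi(t,\delta)=0$ for infinitely many field sizes.
\end{theorem}

\begin{proof}
At $v=(1,\dots,1)$, a summand of \eqref{W} has degree $(N+1)\binom{m+1}2-m-\binom{r_0}2$ in $s$ and leading coefficient $(-1)^{(N-1)m+r_0}$. The degree is largest for $r_0\in\{0,1\}$. So the leading coefficient of $\omega$ has absolute value
$$\binom{m+N-1}m-\binom{m+N-2}{m-1}=\binom{m+N-2}m>1.$$
Since $\omega(0)=1$, a zero $s_0$ of $\omega$ of least modulus has $0<|s_0|<1$.

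Regard $t$ as a complex variable. We have $|\varphi_d|\leq|t|^{-d}$ for $0<|t|<1$, and $\log\omega(s)=O(s^{m+1})$ near $0$. So $\lambda(t):=\sum_{d\geq2}\varphi_d\log\omega(t^d)$ is holomorphic in the disc $|t|<|s_0|^{1/2}$, which contains $s_0$. Near $0$, the function $\delta(t)=\exp(t^{-1}\log\omega(t)+\lambda(t))$ is holomorphic. A relation $\Psi(t,\delta(t))=0$ for infinitely many $t=1/q$ would hold identically, and then $\delta(t)$ would have only finitely many branches. But continuation $k$ times around $s_0$ multiplies it by $\exp(2\pi\mathrm ika/t)$, where $a\geq1$ is the multiplicity of $s_0$. These branches are pairwise different.
\end{proof}

\section{Uniform Estimates for the Probability}

From now on, \textbf{all implied constants are absolute}. We set $x:=Nt$.

\subsection{The Optimal Range for the Coefficient $C$}

The first step of the next proof is the induction behind the Lov\'asz local lemma \cite{EL}.

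\begin{theorem}\label{uniform}\ \\
For $N\leq q/16$, all $m\geq2$ and all degrees,
$$\log P=-Ct^m\,(1+O(Nt)).$$
\end{theorem}

\begin{proof}
For $S\subset\{1,\dots,N\}$, let $P_S$ be the probability that no circuit with support in $S$ occurs. Given $j\notin S$, let $\Gamma$ be the set of circuits whose support $I=I(\gamma)$ satisfies $j\in I\subset S\cup\{j\}$. There are $c_S:=\sum_{y=1}^m\binom{|S|}y\leq N^m$ such supports. The independence of the matrices gives
\begin{equation}\label{up}
0\leq P_S-P_{S\cup\{j\}}\leq\sum_{\gamma\in\Gamma}w(\gamma)P_{S\setminus I(\gamma)}.
\end{equation}
Put $\epsilon:=8x^m$, so that $m\epsilon\leq x\leq1/16$. We claim $P_{S\cup\{j\}}\geq(1-\epsilon)P_S$. By induction on $|S|$, we may assume $P_{S\setminus I}\leq(1-\epsilon)^{-m}P_S\leq2P_S$. By Lemma \ref{circ}, the sum in \eqref{up} is then at most $8c_St^mP_S\leq\epsilon P_S$, as claimed. Consequently,
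\begin{equation}\label{remove}
P_S\leq P_{S\setminus T}\leq(1+O(x))P_S\qquad\text{for}\ |T|\leq2m+2.
\end{equation}
Inserting this into \eqref{up} gives $P_S-P_{S\cup\{j\}}\leq(1+O(x))c_St^mP_S$.

For the reverse inequality, let $U_\gamma$ be the event that $\gamma\in\Gamma$ occurs and no other circuit with support in $S\cup\{j\}$ does. These events are disjoint, and $P_S-P_{S\cup\{j\}}\geq\sum_\gamma\Pr(U_\gamma)$. Let $\gamma=(\ell_i)_{i\in I}$ be a circuit at $f$, and $s=t^{\deg f}$. With probability at least $\Pr(\gamma\ \text{occurs})P_S$, the circuit $\gamma$ occurs and none with support in $S\setminus I$ does. If this happens but $U_\gamma$ fails, there are two cases.

Case 1: A circuit $\gamma'$ at another prime occurs, and its support $J$ meets $I$.\\
For given $\gamma'$, Lemma \ref{key} bounds the probability by $w(\gamma)w(\gamma')P_{S\setminus(I\cup J)}$. The possible $\gamma'$ have total weight at most $4(m+1)C't^m\leq4(m+1)x^m=O(x)$.

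Case 2: Another circuit at $f$ occurs.\\
It is not a subfamily of $\gamma$. So some $K_f(D_i)$ contains a line $\ell$, where $i\notin I$ or $\ell\neq\ell_i$. There are at most $2Ns^{1-m}$ pairs $(i,\ell)$. For each of them, Lemma \ref{key} bounds the probability by $w(\gamma)s^mP_{S\setminus(I\cup\{i\})}$.

By \eqref{remove}, both cases together have probability $O(x)w(\gamma)P_S$. With Lemma \ref{circ} and the paragraph before it, we obtain
$$P_S-P_{S\cup\{j\}}\geq P_S\sum_{\gamma\in\Gamma}\big(\Pr(\gamma\ \text{occurs})-O(x)w(\gamma)\big)\geq(1-O(x))c_St^mP_S.$$
Since $1-P_{S\cup\{j\}}/P_S\leq\epsilon\leq x$, it follows that $\log(P_{S\cup\{j\}}/P_S)=-c_St^m(1+O(x))$. Sum this for $S=\{1,\dots,j-1\}$ and $j=1,\dots,N$. The numbers $c_S$ add up to $C$.
\end{proof}

\begin{proposition}\label{sharp}\ \\
Fix $m$ and $\alpha>0$, and let $T(y):=\sum_{j=0}^my^j/j!$. If $q\to\infty$, $Nt\to\alpha$ and $\min n_i$ grows sufficiently fast, then
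$$\frac{-\log P}{Ct^m}\longrightarrow\frac{m+1}{\alpha^{m+1}}\int_0^\alpha\frac{y^m}{T(y)}\,dy.$$
The limit is less than $1$ and equals $1-\frac{m+1}{m+2}\alpha+O(\alpha^2)$ for $\alpha\to0$. Hence, neither the range $N=o(q)$ for $\log P\sim-Ct^m$ nor the order $Nt$ of the error in Theorem \ref{uniform} can be improved.
\end{proposition}

\begin{proof}
By Theorem \ref{rate}, we may replace $P$ by $\delta$. For uniform square matrices over $\F_f$, a circuit occurs with probability equal to its weight. So $1-\omega(t^d)\leq2Ct^{d(m+1)}$, and the degrees $d\geq2$ contribute $O(Ct^{2m})=o(q)$ to $\log\delta$.

A uniform matrix in $\F^{m\times m}$ has corank $1$ with probability $t+O(t^2)$ and larger corank with probability $O(t^4)$. Among $N$ such matrices, the number of singular ones is thus asymptotically Poisson with mean $\alpha$, and with probability $1-o(1)$ all coranks are at most $1$. Up to $m$ random lines are independent with probability $1-O(t)$, and more than $m$ lines never are. Hence, $\omega(t)\to e^{-\alpha}T(\alpha)$ and
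$$-t\log\delta\longrightarrow\alpha-\log T(\alpha)=\int_0^\alpha\frac{y^m}{m!\,T(y)}\,dy.$$
Divide by $Ct^{m+1}\to\alpha^{m+1}/(m+1)!$.
\end{proof}

\subsection{Arbitrary Size and Number of the Matrices}

To remove the restriction on $N$, we replace $Ct^m$ by the expected number $\Lambda$ of points of $\F$ at which $\mathcal D_N$ loses rank. By Theorem \ref{exact},
$$\Lambda=q\theta,\qquad\text{where}\quad\theta:=1-\langle W(u;t)\rangle.$$
In this subsection, $q$ exceeds a sufficiently large absolute constant. For $a\in\F$, write $K_i(a):=K_{z-a}(D_i)$ and $r_i(a):=\dim K_i(a)$. Put $p_{ik}:=\Pr(r_i(0)=k)$, which vanishes for $k>\min(m,n_i)$.

\begin{lemma}\label{point}\ \\
(a) The distribution of $(r_i(a))_{a\in\F}$ is invariant under permutations of $\F$. Given this vector, the $K_i(a)$ are independent uniform subspaces of the prescribed dimensions.\\
(b) For $0\leq k,l\leq\min(m,n_i)$, one has $(1-4t)t^{k^2}\leq p_{ik}\leq4t^{k^2}$ and $\Pr(r_i(0)=k,\ r_i(1)=l)=O(p_{ik}p_{il})$.\\
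(c) $e^{-16x}Ct^{m+1}\leq\theta\leq(1+2t)Ct^{m+1}$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{key} and M\"obius inversion, the probability that $K_i(a)=V_a$ for all $a$ depends only on the multiset of the dimensions of the $V_a$.

(b) A subspace $V$ of dimension $k$ lies in at most $2q^{m-k-1}$ subspaces of dimension $k+1$. Lemma \ref{key} and \eqref{rho} therefore give
\begin{equation}\label{atom}
(1-4t)t^{mk}\leq\Pr(K_i(0)=V)\leq t^{mk}.
\end{equation}
Sum over $V$. In the same way, Lemma \ref{key} bounds the joint probability by $16t^{k^2+l^2}$.

(c) The upper bound follows from Lemma \ref{circ}. For a circuit $\gamma=(\ell_i)_{i\in I}$ at the prime $z$, consider the event that $K_i(0)=\ell_i$ for $i\in I$ and $K_i(0)=0$ otherwise. These events are disjoint, and by \eqref{atom} they have probability at least $(1-4t)^Nw(\gamma)$. Thus $\theta\geq(1-4t)^{N+1}Ct^{m+1}$, and $1-4t\geq e^{-8t}$.
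\end{proof}

Put $X_a:=\chi_t(r_1(a),\dots,r_N(a))\in[0,1]$. By part (a), $\E X_a=\theta$, and the probability of coprimeness at all primes of degree one is
$$P^*:=\E\prod_{a\in\F}(1-X_a).$$
We will show that the factors behave almost independently. The first ingredient is a variant of the level-one inequality for Boolean functions, compare \cite{tal}.

\begin{lemma}\label{level}
$$\mathcal V:=\sum_{i=1}^N\Var\big(\E[X_0\mid r_i(0)]\big)=O(\theta^{5/3}).$$
\end{lemma}

\begin{proof}
We omit the argument $0$ from $r_i$ and $K_i$. Let $\beta_i(k)$ be the probability that $\sum_{j\neq i}K_j$ is direct and has nonzero intersection with an independent uniform $k$-dimensional subspace. Then $\E[X_0\mid r_i]=\E[X_0\mid r_i=0]+\beta_i(r_i)$. A $k$-dimensional space contains at most $2q^{k-1}$ lines, so
$$\beta_i(1)\leq\beta_i(k)\leq2q^{k-1}\beta_i(1)\qquad(k\geq1).$$
Hence, the $i$-th variance is at most $\sum_kp_{ik}\beta_i(k)^2=O(t\beta_i(1)^2)$.

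Next, we compare two indices $i\neq j$. Let $\alpha_k$ be the probability of the event defining $\beta_i(1)$ when $K_j$ is replaced by a uniform $k$-dimensional subspace. It depends only on the distributions of the other $N-2$ kernels. Therefore,
$$\beta_i(1)=\sum_kp_{jk}\alpha_k,\qquad\beta_j(1)=\sum_kp_{ik}\alpha_k.$$
If a line lies in $U\oplus U'$ with $U\neq0$, it lies in $\ell\oplus U'$ for some line $\ell\subset U$. Thus $\alpha_k\leq2q^{k-1}\alpha_1$ for $k\geq1$. By Lemma \ref{point} (b), both sums are within absolute constant factors of $\alpha_0+t\alpha_1$. So all $\beta_i(1)$ are within such factors of $\beta:=\beta_1(1)$, and $\mathcal V=O(x\beta^2)$.

Case 1: $x\geq1/2$.\\
Let $Z$ be the number of indices with $r_i\geq1$. It is a sum of independent indicators with $\E Z=O(x)$, so $\E(Z-\E Z)^6=O(x+x^3)=O(x^3)$. Moreover,
$$\Cov(X_0,Z)=\sum_ip_{i0}\sum_{k\geq1}p_{ik}\beta_i(k)\geq\frac t4\sum_i\beta_i(1).$$
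By H\"older's inequality and $0\leq X_0\leq1$, this covariance is $O(\theta^{5/6}x^{1/2})$. Thus $x\beta^2=O(\theta^{5/3})$.

Case 2: $x<1/2$.\\
The number $p_{11}\beta$ is the probability of an event on which some circuit at $z$ with $1$ in its support occurs. Lemma \ref{circ} gives $\beta\leq4C't^m\leq4x^m$. Using $NC'\leq(m+1)C$ and Lemma \ref{point} (c), we also get $x\beta=O(m\theta)$. Therefore,
$$(x\beta^2)^3=(x\beta)^5\beta x^{-2}=O(m^5x^{m-2}\theta^5)=O(\theta^5),$$
which proves the lemma.
\end{proof}

Let $\tau$ record, for each $i$, the multiset of the numbers $r_i(a)$, $a\in\F$. Given $\tau$, the $N$ vectors $(r_i(a))_a$ are independent uniform rearrangements of fixed vectors. Put $\theta_\tau:=\E[X_0\mid\tau]$.

\begin{lemma}\label{cov}\ \\
Both $\Cov(X_0,X_1)$ and $\Var\theta_\tau$ are $O(t\theta^{5/3}+t^2\theta)$.
\end{lemma}

\begin{proof}
Both have the form $\Cov(\chi_t(Y),\chi_t(Y'))$, where the pairs $(Y_i,Y_i')$ are independent and $Y_i,Y_i'$ are distributed like $r_i(0)$. For the first, take $(r_i(0),r_i(1))$. For the second, take $(r_i(a_i),r_i(a_i'))$ with independent uniform points $a_i,a_i'\in\F$. Indeed, given the matrices, $\chi_t(Y)$ and $\chi_t(Y')$ are then independent with mean $\theta_\tau$.

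We claim that there is an absolute $c$ such that, for all real functions $g,h$,
\begin{equation}\label{maxcor}
|\Cov(g(Y_i),h(Y_i'))|\leq ct\sqrt{\Var g(Y_i)\Var h(Y_i')}.
\end{equation}
We may assume $g(0)=h(0)=0$. For the first choice of pairs, Lemma \ref{point} (b) bounds the left side by $O(\E|g|\E|h|)$. Cauchy--Schwarz gives $(\E|g|)^2\leq(1-p_{i0})\E g^2\leq4t\E g^2$, and so $(\E|g|)^2=O(t\Var g)$. The same holds for $h$, which proves \eqref{maxcor}. The second choice is a mixture of the first, with weight $1-t$, and of $Y_i=Y_i'$, with weight $t$. So \eqref{maxcor} holds there too.

Now use the orthogonal decomposition $\chi_t(Y)=\sum_S\chi^S(Y)$ of Hoeffding and Efron--Stein \cite{ES}, in which $\chi^S$ depends only on the coordinates in $S$ and has mean zero in each of them. The operator $h\mapsto\E[h(Y_i')\mid Y_i]$ fixes constants and preserves the functions of mean zero. On the latter, it has $L^2$-norm at most $ct$ by \eqref{maxcor}. The tensor product of these operators thus preserves the component for $S$ and has norm at most $(ct)^{|S|}$ on it. Hence,
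$$|\Cov(\chi_t(Y),\chi_t(Y'))|\leq\sum_{S\neq\emptyset}(ct)^{|S|}\E(\chi^S)^2\leq ct\,\mathcal V+(ct)^2\E X_0^2.$$
Apply Lemma \ref{level} and $\E X_0^2\leq\theta$.
\end{proof}

A family of random variables is \textbf{negatively associated} if nondecreasing functions of two disjoint subfamilies always have nonpositive covariance. We use three results of Joag-Dev and Proschan \cite{JP}. A uniform rearrangement of a fixed vector has this property. So does a union of independent families which have it. So does a collection of nondecreasing functions of disjoint parts of such a family. Consequently, the $X_a$ are negatively associated given $\tau$.

\begin{theorem}\label{poisson}\ \\
For $q\to\infty$, uniformly in $m,N\geq2$ and in all degrees,
$$1-P=(1-e^{-\Lambda})\big(1+O(t^{2/3}\log^2q)\big).$$
\end{theorem}

\begin{proof}
We begin with a covariance comparison of the kind introduced by Newman \cite{new}. Order $\F$ and put $\Pi_a:=\prod_{b<a}(1-X_b)$. As functions of the $X_b\in[0,1]$, $\Pi_a$ is nonincreasing and $\Pi_a+\sum_{b<a}X_b$ is nondecreasing. Therefore,
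$$0\leq\Cov(X_a,\Pi_a\mid\tau)\leq-\sum_{b<a}\Cov(X_a,X_b\mid\tau).$$
Iterate the identity $\E[(1-X_a)\Pi_a\mid\tau]=(1-\theta_\tau)\E[\Pi_a\mid\tau]-\Cov(X_a,\Pi_a\mid\tau)$ and average over $\tau$. By the law of total covariance,
\begin{equation}\label{na}
0\leq\E(1-\theta_\tau)^q-P^*\leq\binom q2\big(\Var\theta_\tau-\Cov(X_0,X_1)\big).
\end{equation}
Taylor's formula gives $\E(1-\theta_\tau)^q=(1-\theta)^q+O(q^2\Var\theta_\tau)$, and $(1-\theta)^q=e^{-\Lambda}+O(q\theta^2)$. With Lemma \ref{cov}, we obtain
\begin{equation}\label{star}
P^*=e^{-\Lambda}+O(\Lambda(\theta^{2/3}+t)).
\end{equation}

Case 1: $\Lambda\leq2\log q$.\\
Here $\theta\leq1/2$, and this forces $x<20m$. Otherwise, the variable $Z$ from the proof of Lemma \ref{level} would satisfy $\E Z\geq x/2\geq10m$ and $\Var Z\leq\E Z$. Chebyshev's inequality would then give $\theta\geq\Pr(Z>m)>1/2$. By Lemmas \ref{circ} and \ref{point} (c), the primes of higher degree thus contribute
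$$0\leq P^*-P\leq4Ct^{2m}\leq4\Lambda(e^{320}t)^m=O(t\Lambda).$$
So \eqref{star} yields $P=e^{-\Lambda}+O(\Lambda(t\log q)^{2/3})$. The assertion follows from $\Lambda\leq(1+\Lambda)(1-e^{-\Lambda})$.

Case 2: $\Lambda>2\log q$.\\
Here $e^{-\Lambda/2}\leq t$ and $\theta\geq t$. By \eqref{na}, Chebyshev's inequality and Lemma \ref{cov},
$$P\leq\E(1-\theta_\tau)^q\leq e^{-\Lambda/2}+\frac{4\Var\theta_\tau}{\theta^2}=O(t^{2/3}).$$
So both $1-P$ and $1-e^{-\Lambda}$ are $1+O(t^{2/3})$.
\end{proof}

\section{Application to Parallel Connected Linear Systems}

Let $(A_i,B_i)\in\F^{n_i\times n_i}\times\F^{n_i\times m}$ be independent and uniform. Denote by $R$ the probability that the systems $x_i(k+1)=A_ix_i(k)+B_iu(k)$, $i=1,\dots,N$, driven by a common input $u$, form a reachable system. By \cite[Theorem 5.4]{L1},
\begin{equation}\label{par}
R=P\cdot\prod_{i=1}^N\prod_{j=m}^{n_i+m-1}(1-t^j).
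\end{equation}
Hence, Theorem \ref{exact} determines $R$ exactly. Furthermore, the asymptotic formula \cite[Theorem 5.6]{L1} extends as follows.

\begin{theorem}\ \\
(a) For fixed $q,m,N$ and $\min n_i\to\infty$, $R$ tends to $\delta\prod_{j\geq m}(1-t^j)^N$.\\
(b) For $N\leq q/16$, one has $\log R=-\sum_{y=1}^{m+1}\binom Nyt^m\,(1+O(Nt))$.\\
(c) For all parameters, $R=\exp(-\Lambda-Nt^m)+O(t^{2/3}\log^2q)$.\\
(d) If $m$ and $\alpha>0$ are fixed, $q\to\infty$ and $N\sim\alpha q^{m/(m+1)}$, then $R$ tends to $\exp(-\alpha^{m+1}/(m+1)!)$, whatever the state dimensions are.
\end{theorem}

\begin{proof}
Part (a) follows from \eqref{par} and Theorem \ref{rate}. The logarithm of the double product in \eqref{par} is $-Nt^m(1+O(t))$. So Theorem \ref{uniform} gives (b), and Theorem \ref{poisson} gives (c), which is trivial for bounded $q$. In (d), one has $Nt\to0$ and $(N+C)t^m\to\alpha^{m+1}/(m+1)!$, and (b) applies.
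\end{proof}

\section{Conclusion}

We have obtained the probability of mutual left coprimeness exactly, identified its limit for large degrees with the natural density, and determined the rate of convergence. For large fields, the coefficient in \eqref{lieb} governs $\log P$ in the optimal range $N=o(q)$, and a Poisson approximation holds for all parameters. In particular, for fixed $m$, a random parallel connection loses reachability when the number of nodes passes the order $q^{m/(m+1)}$. We have not shown that the error term of Theorem \ref{poisson} is optimal. It would also be interesting to treat other network structures in the same way.

\end{document}
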